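\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}
\newenvironment{dem}{\par\noindent\textit{Proof :}}{\hfill$\Box$\par\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\def\R{{\mathbb{R}}}
\def\H{{\mathbb{H}}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Entire radial graphs with prescribed scalar curvature]{Entire spacelike radial graphs with prescribed scalar curvature in the Minkowski space: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bayard and Delano\"e on entire spacelike radial graphs in $\R^{n,1}$ with dilation invariant prescribed scalar curvature. Both barriers are read off from one first order equation, $\omega'+\tanh\omega=nb$, with no asymptotic analysis. The solution is then obtained by a continuity method on the whole hyperbolic space, with no boundary estimate. Only textbook elliptic theory is assumed.\\

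\noindent R{\tiny ESUME}. On donne une preuve courte du th\'eor\`eme de Bayard et Delano\"e sur les graphes radiaux entiers de genre espace \`a courbure scalaire prescrite. Une seule \'equation du premier ordre fournit les deux barri\`eres, et une m\'ethode de continuit\'e sur tout l'espace hyperbolique dispense d'estimations au bord.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n\geq2$ and let $\R^{n,1}$ be the space of vectors $X=(X',X_{n+1})\in\R^n\times\R$, with the quadratic form $\langle X,X\rangle=|X'|^2-X_{n+1}^2$. On the solid cone $C^+=\{X_{n+1}>|X'|\}$, put $\rho(X)=\sqrt{-\langle X,X\rangle}$. The level set $\H=\{\rho=1\}$ is the hyperbolic space. We fix $o\in\H$ and write $r(x)$ for the hyperbolic distance from $o$ to $x$. A function $\varphi:\H\to\R$ has a \emph{radial graph}
$$\graph_\H\varphi=\{e^{\varphi(x)}x,\ x\in\H\}\subset C^+ .$$
When $\varphi$ is bounded, this graph lies between two hyperboloids, so it is asymptotic to the light-cone.

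Suppose the graph is spacelike, with future unit normal $N$. Its principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $A=dN$. Set
$$H=\sum_i\kappa_i,\qquad H_2=\sigma_2(\kappa)=\sum_{i<j}\kappa_i\kappa_j=\tfrac12\big(H^2-|A|^2\big);$$
the scalar curvature equals $-2H_2$. The function $\varphi$ is \emph{admissible} at a point if its graph is spacelike there with $H>0$ and $H_2>0$, that is, with $H>|A|$. At such points one defines the dilation invariant quantity
$$F_2(\varphi)=e^{\varphi}\Big[H_2\Big/\tbinom n2\Big]^{1/2}.$$
Our purpose is to give a direct proof of the following theorem of Bayard and Delano\"e \cite{BD}, in which H\"older regularity is meant locally.

\begin{Theorem}\label{main}
Let $0<\alpha<1$ and let $h:\H\to(0,\infty)$ be of class $C^{2,\alpha}$, with limit $1$ at infinity. Put $h^-(r)=\sup_{r(x)=r}h(x)$ and $h^+(r)=\inf_{r(x)=r}h(x)$, and suppose that
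$$\int_0^{\infty}(h^--1)_+\,dr<\infty,\qquad\int_0^{\infty}(1-h^+)_+\,dr<\infty .$$
Then exactly one admissible function $\varphi$ of class $C^{4,\alpha}$ vanishes at infinity and satisfies $F_2(\varphi)=h$.
\end{Theorem}

\begin{Remark}
{\rm Such an $h$ is bounded, so the continuous function
\begin{equation}\label{b}
b(r)=\max_{r(x)=r}|h(x)^2-1|\qquad\text{satisfies}\qquad\int_0^\infty b\,dr<\infty .
\end{equation}
Our proof uses nothing else about the behaviour of $h$ at infinity; in particular $h$ need not have a limit. It also gives the bound $|\varphi|\leq n\int_0^\infty b\,dr$.}
\end{Remark}

In \cite{BD}, the barriers are exact radial solutions. They are built from Dirichlet problems \cite{Bay1,Ur}, and their boundedness is established by a study of their monotonicity and asymptotics. Existence then follows from \cite[Theorem 1.1]{Bay2}, which itself rests on the Dirichlet theory, a fixed point argument and interior estimates. Related entire problems are treated in \cite{RWX,BS}, and radial graphs of prescribed mean curvature in \cite{CIM}, again by exhaustion with Dirichlet problems. None of these results is used below. There are two main changes. First, we replace the exact radial equation by a simpler one, for which boundedness follows from a single integration. Second, we solve approximate equations on all of $\H$, so that two interior estimates suffice. The squared Lorentzian distance to a point serves as cut-off in both, which makes them short enough to be proved in full.

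Several ideas are borrowed. The uniqueness argument, the use of radial barriers and the hyperbolic angle $\omega$ as unknown come from \cite{BD}, where a linear equation close to our (\ref{ode}) describes the radial solutions at infinity. The gradient estimate follows the scheme of Bayard \cite{Bay2}, after Bartnik \cite{Bar}, and (\ref{LT}) is an explicit case of an inequality of Ivochkina, Lin and Trudinger (see \cite{LT}). Lorentzian cut-offs go back to Cheng and Yau \cite{CY}; see \cite{SZ} for a recent use with $\sigma_k$. Interior curvature bounds of Pogorelov type for this equation are due to Urbas \cite{Ur}; see also \cite{Bay2,W}. We derive ours from a Jacobi-type inequality for $H$, in the spirit of Shankar and Yuan \cite{SY}. As in the Euclidean work of Qiu and Yan \cite{QY}, the unfavourable directions are absorbed by a term quadratic in the curvature.

Section \ref{s1} contains the expression of $F_2$ and the uniqueness proof. Section \ref{s2} derives existence from a pair of barriers, and section \ref{s3} provides them.

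\section{Uniqueness}\label{s1}

Let $g$ be the metric of $\H$ and $D$ its connection, and put $\gamma=g-d\varphi\otimes d\varphi$. The embedding $x\mapsto e^{\varphi(x)}x$ induces the metric $e^{2\varphi}\gamma$, so it is spacelike exactly when $|D\varphi|<1$. In that case
$$N=v\,(x+D\varphi),\qquad v=(1-|D\varphi|^2)^{-1/2}.$$
Differentiating the embedding twice, with $D_{ij}x=g_{ij}x$, gives the second fundamental form $e^\varphi v(\gamma+D^2\varphi)$. Hence
\begin{equation}\label{F}
F_2(\varphi)^2=\sigma_2(\lambda)\Big/\tbinom n2,\qquad\lambda=e^\varphi\kappa=\text{eigenvalues of }v(\gamma+D^2\varphi)\text{ relative to }\gamma .
\end{equation}
Thus admissibility and $F_2(\varphi)$ depend only on $(D\varphi,D^2\varphi)$, and $F_2(0)=1$.

\begin{Lemma}\label{ell}
Fix a point of $\H$ and a value of $D\varphi$ there, of norm less than $1$. The admissible values of $D^2\varphi$ form an open convex set, stable under addition of non-negative forms. On this set $F_2$ is concave, with positive definite derivative.
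\end{Lemma}
\begin{dem}
Let $B$ be the matrix of $v(\gamma+D^2\varphi)$ in a $\gamma$-orthonormal basis. On symmetric matrices, the quadratic form $2\sigma_2(B)=(\tr B)^2-|B|^2$ has signature $(+,-,\dots,-)$. Admissibility means that $B$ lies in the half-cone $\{\tr B>|B|\}$. This cone is open and convex, its closure contains the non-negative matrices, and $\sqrt{\sigma_2}$ is concave on it by the reversed triangle inequality. The derivative of $\sigma_2$ is $(\tr B)I-B$, which is positive definite there.
\end{dem}

\begin{Theorem}\label{uniq}
Two admissible $C^2$ functions $\varphi_0,\varphi_1$ which vanish at infinity and satisfy $F_2(\varphi_0)=F_2(\varphi_1)$ are equal.
\end{Theorem}
\begin{dem}
Otherwise we may suppose that $u=\varphi_1-\varphi_0$ has a positive maximum, attained on a non-empty compact set $Z$. At a point of $Z$ the two gradients agree. By Lemma \ref{ell}, the functions $\varphi_0+su$, $0\leq s\leq1$, are all admissible at that point, hence on a common neighbourhood of it. There $u$ solves the linear elliptic equation $\int_0^1dF_2(\varphi_0+su)(u)\,ds=0$, which has continuous coefficients and no term of order zero. By the strong maximum principle \cite[Theorem 3.5]{GT}, $Z$ is open. This is impossible, since $\H$ is connected and not compact.
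\end{dem}

\section{Existence of a solution, given upper and lower solutions}\label{s2}

\begin{Theorem}\label{exist}
Let $h:\H\to(0,\infty)$ be of class $C^{2,\alpha}$. Suppose that $\varphi^-\leq0\leq\varphi^+$ are $C^2$ functions vanishing at infinity, such that:
\begin{enumerate}
\item[$(i)$] $\varphi^-$ is admissible and $F_2(\varphi^-)\geq\max(h,1)$ on $\H$;
\item[$(ii)$] $F_2(\varphi^+)\leq\min(h,1)$ at every point where $\varphi^+$ is admissible.
\end{enumerate}
Then $F_2(\varphi)=h$ has an admissible solution of class $C^{4,\alpha}$ with $\varphi^-\leq\varphi\leq\varphi^+$.
\end{Theorem}

The solution will be a limit of solutions of equations of the form
\begin{equation}\label{approx}
\log F_2(\varphi)-\tau\varphi=f,\qquad 0<\tau\leq1,\quad f\in C^{2,\alpha}.
\end{equation}
We estimate these in sections \ref{s21}--\ref{s23}, and prove Theorem \ref{exist} in section \ref{s24}.

\subsection{Notations and identities}\label{s21}
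Let $\varphi\in C^4$ be an admissible solution of (\ref{approx}) on $\H$, with $|\varphi|\leq K$, and let $M$ be its graph. Put $a=e^{-K}$. On $M$ we have $a\leq\rho\leq1/a$ and
$$H_2=\psi(X),\qquad\text{where}\quad\psi(X)=\tbinom n2\,\rho^{2\tau-2}e^{2f(X/\rho)} .$$
Fix $x_0\in\H$ and let $X_0=e^{\varphi(x_0)}x_0$. A constant is called \emph{controlled} if it depends only on $n$, $K$ and a bound for $|f|+|Df|+|D^2f|$ on a ball centred at $x_0$, whose radius depends only on $K$. The letter $C$ denotes such constants.

After a Lorentz transformation, $x_0=(0,\dots,0,1)$. We shall work on subsets of $M$ where $X_{n+1}$ is bounded in terms of $K$. They lie in a compact subset of $C^+$ depending only on $K$, so $\psi$, $1/\psi$ and the first two Cartesian derivatives of $\psi$ are controlled on them.

Let $\nabla$ and $\Delta$ be the connection and the Laplacian of $M$. Subscripts $i,j,k$ denote components and covariant derivatives in an orthonormal frame $(e_i)$, which diagonalizes $A$ at the point considered. Set
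$$T_i=H-\kappa_i>0,\qquad Lu=\sum_iT_iu_{ii},\qquad Q=\sum_iT_i\kappa_i^2 .$$
The tensor $A_{ijk}$ is symmetric, by the Codazzi equation. From $H^2-|A|^2=2\psi$ we get
\begin{equation}\label{T}
\sum_iT_i=(n-1)H,\qquad\sum_iT_i\kappa_i=2\psi,\qquad\sum_iT_iA_{iik}=\psi_k .
\end{equation}
For $c\in\R$, put $Y=X-cx_0$ and
$$q=-\langle Y,Y\rangle=\rho^2-2cX_{n+1}+c^2,\qquad w=-\langle Y,N\rangle,\qquad y_i=\langle Y,e_i\rangle .$$
The tangential part of $Y$ is $Y^\top=Y-wN$, and $\sum_iy_i^2=w^2-q$. The Gauss and Weingarten formulas give
$$q_i=-2y_i,\qquad w_i=-\sum_kA_{ik}y_k,\qquad y_{ij}=\delta_{ij}-wA_{ij}.$$
Differentiating the first two relations and using (\ref{T}), we obtain
\begin{equation}\label{L}
Lq=-2(n-1)H+4\psi w,\qquad Lw=wQ-2\psi-d\psi(Y^\top).
\end{equation}

\subsection{The gradient estimate}\label{s22}

\begin{Lemma}\label{grad}
We have $v(x_0)\leq C$.
\end{Lemma}
\begin{dem}
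Take $c=a/2$. On $\Omega=\{X\in M,\ q\geq0\}$, the coordinate $X_{n+1}$ is bounded in terms of $K$, so $\Omega$ is compact and $q\leq C$ on it. Also $Y_{n+1}\geq\rho-c>0$. Hence, where $q>0$,
$$w\geq N_{n+1}\big(Y_{n+1}-|Y'|\big)\geq\frac{N_{n+1}\,q}{2Y_{n+1}}>0 .$$
Since moreover $w^2\geq q$, the Euclidean norm of $Y^\top=Y-wN$ is at most $Cw^2/q$. Therefore $|d\psi(Y^\top)|\leq Cw^2/q$.

Let $\beta=n^2$. At $X_0$ we have $q\geq a^2/4$ and $w\geq av/2$, so it suffices to bound $wq^\beta$ at a point where it is maximal on $\Omega$. There $q>0$. If $Y^\top=0$, then $w^2=q\leq C$ and we are done. Otherwise, the relation $\nabla w/w=-\beta\nabla q/q$ says that $Y^\top$ is an eigenvector of $A$. We take $e_1$ along it, so that
$$\kappa_1=-2\beta w/q<0,\qquad T_1=H+|\kappa_1|,\qquad w_1^2=\kappa_1^2y_1^2\leq\kappa_1^2w^2 .$$
By (\ref{L}),
\begin{align*}
0&\geq L(\log w+\beta\log q)=\frac{Lw}w+\beta\frac{Lq}q-\Big(1+\frac1\beta\Big)T_1\frac{w_1^2}{w^2}\\
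&\geq Q-C\frac wq-\frac{2\beta(n-1)H}q+\psi\Big(\frac{4\beta w}q-\frac2w\Big)-\Big(1+\frac1\beta\Big)T_1\kappa_1^2 .
\end{align*}
As $w^2\geq q$, the coefficient of $\psi$ is positive and $H/q\leq T_1w^2/q^2=T_1\kappa_1^2/(4\beta^2)$. Thus
\begin{equation}\label{g1}
Q\leq\Big(1+\frac{n+1}{2n^2}\Big)T_1\kappa_1^2+C|\kappa_1| .
\end{equation}
On the other hand, for $i>1$ we have $2HT_i\geq H^2-\kappa_i^2\geq\kappa_1^2$, because $H>|A|$. By the Schwarz inequality, $(n-1)\sum_{i>1}\kappa_i^2\geq T_1^2\geq HT_1$. Hence
\begin{equation}\label{LT}
Q\geq T_1\kappa_1^2+\frac{\kappa_1^2}{2H}\sum_{i>1}\kappa_i^2\geq\Big(1+\frac1{2(n-1)}\Big)T_1\kappa_1^2 .
\end{equation}
Since $(n+1)(n-1)<n^2$, inequalities (\ref{g1}) and (\ref{LT}) give $T_1|\kappa_1|\leq C$. So $|\kappa_1|\leq C$, and $w\leq Cq\leq C$.
\end{dem}

\subsection{The curvature estimate}\label{s23}

\begin{Lemma}\label{curv}
We have $H(X_0)\leq C$.
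\end{Lemma}
\begin{dem}
Now take $c=-1$, and put $\eta=(a^{-1}+2)^2-q$. Then $\eta(X_0)\geq1$. The set $\Omega=\{X\in M,\ \eta\geq0\}$ is compact, with $X_{n+1}$ bounded in terms of $K$. By Lemma \ref{grad}, applied at each point of its projection to $\H$, the vectors $N$ and $e_i$ have controlled Euclidean norms on $\Omega$. So, on $\Omega$,
$$|w|+|\nabla\eta|+|\nabla\psi|\leq C,\qquad H\geq\sqrt{2\psi}\geq1/C,$$
$$\Delta\psi=\sum_id^2\psi(e_i,e_i)+H\,d\psi(N)\geq-CH .$$
Put $z_i=H_i/H$.

\medskip\noindent\textit{Step 1:} for a controlled $C_1>0$, at the points of $\Omega$ where $5|z|^2\leq H^2$,
\begin{equation}\label{jac}
\frac{LH}H\geq\frac32\sum_iT_iz_i^2-C_1H,\qquad L\eta\geq2H-C_1 .
\end{equation}

The second inequality follows from (\ref{L}). For the first, note that the sectional curvatures of $M$ in the principal planes are $-\kappa_i\kappa_j$, so Simons' identity reads $\Delta A_{ii}=H_{ii}+|A|^2\kappa_i-H\kappa_i^2$. Taking the Laplacian of $H^2-|A|^2=2\psi$, we find
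\begin{equation}\label{simons}
LH=|\nabla A|^2-|\nabla H|^2+HQ-2\psi|A|^2+\Delta\psi\geq|\nabla A|^2-|\nabla H|^2+HQ-CH^2 .
\end{equation}
By symmetry, $|\nabla A|^2\geq\sum_iS_i$, where $S_i=A_{iii}^2+3\sum_{j\neq i}A_{jji}^2$. Put $t_i=\kappa_i/H\in(-1,1)$. By (\ref{T}) and the Schwarz inequality,
$$\Big(H_i-\frac{\psi_i}H\Big)^2=\Big(\sum_jt_jA_{jji}\Big)^2\leq\Big(t_i^2+\frac13\sum_{j\neq i}t_j^2\Big)S_i\leq\frac{1+2t_i^2}3\,S_i .$$
Hence $S_i\geq3H_i^2/(1+2t_i^2)-6|z_i\psi_i|$. Since $T_i=H(1-t_i)$ and $|z_i|\leq H$, this gives
$$\frac{S_i-H_i^2}H\geq\frac{2(1+t_i)}{1+2t_i^2}\,T_iz_i^2-C\geq\Big(\frac32-5t_i^2\Big)T_iz_i^2-C .$$
The last step is the identity $2(1+t)-(\frac32-5t^2)(1+2t^2)=\frac12(1+2t)^2+10t^4$. Finally, $5\sum_it_i^2T_iz_i^2\leq5Q|z|^2/H^2\leq Q$. Summing over $i$ and using (\ref{simons}) proves (\ref{jac}).

\medskip\noindent\textit{Step 2:} conclusion.

Let $\beta=2+C_1(a^{-1}+2)^2$, so that $\beta\geq2$ and $\beta\geq C_1\eta$. At a point where $H\eta^\beta$ is maximal on $\Omega$, we have $\eta>0$ and $z_i=-\beta\eta_i/\eta$. If $5|z|^2>H^2$ there, then $\eta H\leq\sqrt5\,\beta|\nabla\eta|\leq C$. If not, (\ref{jac}) gives
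\begin{align*}
0\geq L(\log H+\beta\log\eta)&=\frac{LH}H+\beta\frac{L\eta}\eta-\Big(1+\frac1\beta\Big)\sum_iT_iz_i^2\\
&\geq-C_1H+\frac\beta\eta(2H-C_1)\geq\frac\beta\eta(H-C_1),
\end{align*}
so $H\leq C_1$. In both cases $H\eta^\beta\leq C$ on $\Omega$, and we evaluate at $X_0$.
\end{dem}

\subsection{The continuity method}\label{s24}

We use the Evans--Krylov and Schauder theories \cite[Theorems 6.2 and 17.14, Lemma 17.16]{GT} in the following form. Let $G$ be a smooth function on an open set of $2$-jets over a ball, elliptic and concave in the second derivatives. Any $C^2$ solution of $G[u]=f$, with $f\in C^{2,\alpha}$, is of class $C^{4,\alpha}$. If its $2$-jet stays in a given compact subset of that open set, then its $C^{4,\alpha}$ norm on a smaller ball is bounded in terms of these data and of $\|f\|_{C^{2,\alpha}}$.

By Lemma \ref{ell}, this applies to (\ref{approx}), uniformly in $\tau$. Indeed, the bounds on $v$ and $H$, together with $H^2-|A|^2=2\psi\geq1/C$, confine $(D\varphi,D^2\varphi)$ to a compact set of admissible values. We thus have:

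\begin{Lemma}\label{reg}
For each $K$ there is a radius $R$ with the following property. Let $\varphi$ be an admissible $C^2$ solution of (\ref{approx}) on $\H$ with $|\varphi|\leq K$, and let $x_0\in\H$. Then $v$ and the $C^{4,\alpha}$ norm of $\varphi$ are bounded on the ball $B_1(x_0)$ in terms of $n$, $\alpha$, $K$ and $\|f\|_{C^{2,\alpha}(B_R(x_0))}$ only.
\end{Lemma}

For $k=0,2$, let $E^k$ be the Banach space of functions $u$ on $\H$ which vanish at infinity and have finite norm $\sup_x\|u\|_{C^{k,\alpha}(B_1(x))}$. If $u\in E^2$, then $Du$ and $D^2u$ also vanish at infinity, by interpolation. So, for an admissible $\varphi\in E^2$, the pair $(D\varphi,D^2\varphi)$ stays in a compact set of admissible values. Consequently the admissible functions form an open set $U\subset E^2$, and
$$\Phi_\tau:U\to E^0,\qquad\Phi_\tau(\varphi)=\log F_2(\varphi)-\tau\varphi,$$
is a $C^1$ map.

\begin{Lemma}\label{lin}
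For $\tau>0$ and $\varphi\in U$, the operator $P=d\Phi_\tau(\varphi):E^2\to E^0$ is an isomorphism.
\end{Lemma}
\begin{dem}
We have $P=P_0-\tau$, where $P_0$ is uniformly elliptic, has no term of order zero, and has coefficients bounded in $C^\alpha$ on unit balls. The maximum principle shows that $P$ is injective.

Let $\zeta=(\cosh r)^{-\delta}$, with $0<\delta\leq1$. Since $|D\cosh r|\leq\cosh r$ and $D^2\cosh r=(\cosh r)g$, the ratio $P_0\zeta/\zeta$ is $O(\delta)$ uniformly on $\H$. Fix $\delta$ so that $P\zeta\leq-\tau\zeta/2$. Given $\xi\in E^0$, solve $Pu_m=\xi$ in $B_m(o)$ with zero boundary values \cite[Theorem 6.14]{GT}. For each $\varepsilon>0$ there is $c_\varepsilon\geq0$ such that $|\xi|\leq\varepsilon+c_\varepsilon\zeta$. The maximum principle then gives $\tau|u_m|\leq\varepsilon+2c_\varepsilon\zeta$ for all $m$. By the interior Schauder estimate, a subsequence converges locally in $C^2$ to some $u\in E^2$ with $Pu=\xi$.
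\end{dem}

\noindent\textit{Proof of Theorem \ref{exist} :}
Fix an integer $j\geq1$ and a smooth compactly supported function $\chi_j:\H\to[0,1]$, equal to $1$ on $B_j(o)$. For $s\in[0,1]$, consider the equation
\begin{equation}\label{path}
\Phi_{1/j}(\varphi)=f_s:=s\chi_j\log h,\qquad\varphi\in U .
\end{equation}
Note that $\min(h,1)\leq e^{f_s}\leq\max(h,1)$.

Every solution satisfies $\varphi^-\leq\varphi\leq\varphi^+$. Indeed, at a positive maximum of $\varphi-\varphi^+$ we would have $\varphi>0$, $D\varphi^+=D\varphi$ and $D^2\varphi^+\geq D^2\varphi$. By Lemma \ref{ell}, $\varphi^+$ would be admissible there, with
$$F_2(\varphi^+)\geq F_2(\varphi)=e^{f_s+\varphi/j}>\min(h,1),$$
contrary to $(ii)$. In the same way, at a positive maximum of $\varphi^--\varphi$ we would have $\varphi<0$ and $F_2(\varphi^-)\leq F_2(\varphi)<\max(h,1)$, contrary to $(i)$. So Lemma \ref{reg} applies with $K=\sup(\varphi^+-\varphi^-)$, whatever $j$ and $s$ are.

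The set of $s$ for which (\ref{path}) is solvable contains $0$, with $\varphi=0$. It is open by Lemma \ref{lin} and the inverse function theorem. It is also closed. Indeed, $\chi_j$ has compact support, so the bounds of Lemma \ref{reg} are uniform in $s$ and $x_0$, and any sequence of solutions has a subsequence converging locally in $C^4$. The limit satisfies the same bounds and lies between $\varphi^-$ and $\varphi^+$, so it belongs to $E^2$. It is spacelike, with $H\geq0$ and $H_2=\psi>0$, so it is admissible. Hence (\ref{path}) has a solution $\varphi_j$ for $s=1$.

On any given ball, $\chi_j\log h=\log h$ for large $j$. By Lemma \ref{reg} again, a subsequence of $(\varphi_j)$ converges locally in $C^4$ to a function $\varphi$ of class $C^{4,\alpha}$. As before, $\varphi$ is admissible and $\varphi^-\leq\varphi\leq\varphi^+$. Since $\varphi_j/j\to0$, it solves $F_2(\varphi)=h$.\hfill$\Box$

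\section{Construction of the upper and lower solutions}\label{s3}

\begin{Lemma}\label{bar}
If $h$ is positive, continuous and satisfies (\ref{b}), there are functions $\varphi^\pm$ as required in Theorem \ref{exist}, with $|\varphi^\pm|\leq n\int_0^\infty b\,dr$.
\end{Lemma}
\begin{dem}
Since $\tanh$ is Lipschitz and $b$ is continuous, the problem
\begin{equation}\label{ode}
\omega'+\tanh\omega=n\,b(r),\qquad\omega(0)=0,
\end{equation}
has a $C^1$ solution on $[0,\infty)$. It is non-negative, because $\omega'>0$ wherever $\omega<0$. Put $p=\tanh\omega\in[0,1)$. Integrating (\ref{ode}) gives $\int_0^\infty p\,dr\leq n\int_0^\infty b\,dr$, so we may define
$$\varphi^\pm(x)=\pm\int_{r(x)}^\infty p(s)\,ds .$$
These functions have the required signs and bound, and vanish at infinity. They are spacelike, and of class $C^2$ on $\H$ because $p(0)=0$.

For $r>0$ we have $D^2r=(\coth r)(g-dr^2)$, $v^2=1/(1-p^2)$ and $v^2p'=\omega'=nb-p$. So the eigenvalues in (\ref{F}) for $\varphi^\pm$ are
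$$\lambda=v(1\pm p\mp nb)\ \text{ (once)},\qquad\mu=v(1\mp p\coth r)\ \text{ ($n-1$ times)},$$
and, where $\varphi^\pm$ is admissible,
\begin{equation}\label{rad}
n\,F_2(\varphi^\pm)^2=\mu\,\big(2\lambda+(n-2)\mu\big).
\end{equation}

For $\varphi^-$, we have $\lambda>0$ and $\mu\geq v(1+p)\geq1$. So $\varphi^-$ is admissible, and
$$F_2(\varphi^-)^2\geq\frac2n\Big(1+\frac{nb}{1-p}\Big)+\frac{n-2}n\geq1+b\geq\max(h,1)^2 .$$

At a point where $\varphi^+$ is admissible, $(n-1)\mu=e^{\varphi^+}(H-\kappa_1)>0$, where $\kappa_1$ is the radial curvature. Both factors in (\ref{rad}) are thus positive, and their product can only increase when $\mu$ is replaced by its upper bound $v(1-p)\leq1$. Hence
$$F_2(\varphi^+)^2\leq\frac2n\Big(1-\frac{nb}{1+p}\Big)+\frac{n-2}n\leq1-b\leq\min(h,1)^2 .$$

At $o$, the eigenvalues for $\varphi^-$ all equal $1+nb(0)>0$, so $\varphi^-$ is admissible there too. As admissibility is an open condition, both inequalities extend to $o$ by continuity.
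\end{dem}

Under the hypotheses of Theorem \ref{main}, condition (\ref{b}) holds, since
$$b\leq(1+\sup h)\big[(h^--1)_++(1-h^+)_+\big].$$
Lemma \ref{bar} and Theorem \ref{exist} give an admissible $C^{4,\alpha}$ solution vanishing at infinity, and Theorem \ref{uniq} shows that it is the only one. Theorem \ref{main} is proved.

\end{document}
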